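\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GSpec}{G\text{-}\!\Spec}
\newcommand{\GRat}{G\text{-}\!\Rat}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fn}{\mathfrak{n}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Group schemes and rational ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an affine group scheme $G$ over a field $k$ act on a $k$-algebra
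$R$. The field is arbitrary, $G$ need not be smooth or of finite
type, and $R$ need not be associative. We show that every
$G$-stratum of the prime spectrum of $R$ is homeomorphic to a
homogeneous space, or to an inverse limit of homogeneous spaces if
$G$ is not of finite type, in such a way that extended centroids
become residue fields.

For algebraically closed $k$, it follows that the $G$-rational
ideals of $R$ correspond bijectively to the $G(k)$-orbits of
rational ideals. Lorenz proved this for associative algebras and
smooth groups of finite type, extending work of M{\oe}glin,
Rentschler and Vonessen. We also determine the Hopf algebras whose
coactions have this property over every algebraically closed
extension of $k$: they are the ones that are commutative modulo the
prime radical.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Rational ideals are a noncommutative counterpart of the rational
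points of a variety. A prime ideal $P$ of an associative algebra $R$
over a field $k$ is \emph{rational} if the extended centroid
$\cC(R/P)$ is no larger than $k$. For enveloping algebras and many
quantum groups over $\mathbb{C}$, these are the primitive ideals
\cite{Di}, \cite{BG}. Suppose that $k$ is algebraically closed and
that an affine algebraic group $G$ acts rationally on $R$, and let
$(P:G)$ be the largest $G$-stable ideal inside $P$. The main result
of Lorenz \cite[Theorem 1]{L08} says that $P \mapsto (P:G)$ induces
a bijection
\begin{equation} \label{E:bij}
G(k)\backslash \Rat R \longrightarrow \GRat R \ .
\end{equation}
Here $\Rat R$ is the set of rational ideals, and $\GRat R$ consists
of the $G$-prime ideals $I$ with $\cC(R/I)^G = k$.

\subsection{}
Four hypotheses enter this statement: $k$ is algebraically closed,
$G$ is smooth, $G$ is of finite type, and $R$ is associative. This
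article dispenses with all four. Over a general field, the map
\eqref{E:bij} need be neither injective nor surjective. What
survives is a geometric description of its fibres and, more
generally, of the \emph{$G$-strata}
$$
\Spec_I R = \{ P \in \Spec R \mid (P:G) = I \}
\qquad (I \in \GSpec R)\ .
$$
We put $\Rat_I R = \Spec_I R \cap \Rat R$.

\subsection{}
Section~\ref{S:C} is preparatory. An algebra will be a vector space
with an arbitrary family of multilinear operations; this covers
associative, Lie, Jordan, differential and Poisson algebras. To each
$G$-prime ideal $I$ we attach a field $\cC_G(R/I)$, which equals
$\cC(R/I)^G$ in the setting of \cite{L08}. Section~\ref{S:hom} deals
with \emph{pro-homogeneous spaces}, that is, inverse systems $X$ of
homogeneous spaces. Such an $X$ has an underlying topological space
$|X|$ and residue fields $\kappa(x)$. The main result is proved in
Section~\ref{S:strata}.

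\begin{thm} \label{T:strata}
Let $G$ be an affine group scheme over a field $k$ that acts on a
$k$-algebra $R$. Let $I \in \GSpec R$ and put $K = \cC_G(R/I)$.
There is a pro-homogeneous space $X_I$ of $G_K$ with the following
properties.
\begin{enumerate}
\item[(a)] There is a $G(k)$-equivariant homeomorphism
$\Spec_I R \to |X_I|$, $P \mapsto x_P$, such that
$\cC(R/P) \cong \kappa(x_P)$ as extensions of $K$.
\item[(b)] If $K = k$, then this map identifies $\Rat_I R$ with
$X_I(k)$. Otherwise $\Rat_I R$ is empty.
\item[(c)] If $G$ is of finite type, then $X_I$ is a
quasi-projective homogeneous $K$-scheme. Moreover,
$X_I \cong G/G_P$ for every $P \in \Rat_I R$, where $G_P$ is the
scheme-theoretic stabilizer of $P$.
\end{enumerate}
\end{thm}

Every quotient of an algebraic group by a closed subgroup scheme
occurs as some $X_I$; see \S\ref{SS:ex}. Over an algebraically
closed field, we obtain \eqref{E:bij} without any further
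hypothesis.

\begin{thm} \label{T:rat}
Let $k$ be algebraically closed. For every affine $k$-group scheme
$G$ and every $k$-algebra $R$ with a $G$-action, $P \mapsto (P:G)$
maps $\Rat R$ onto $\GRat R$, and the fibres are the $G(k)$-orbits.
\end{thm}

The idea of the proof is to record an ideal by its intersections
with the finite-dimensional $G$-submodules $V$ of $R$. These
intersections are points of Grassmannians. Their Pl\"ucker
coordinates can be evaluated inside $R$ by means of Capelli
polynomials. As a consequence, the codimension of $P \cap V$ in $V$
and the closure of its orbit depend only on $(P:G)$ when $P$ is
rational.

\subsection{}
An action of an affine group scheme is a coaction of a commutative
Hopf algebra. Section~\ref{S:Hopf} determines how far commutativity
can be relaxed.

\begin{thm} \label{T:Hopf}
The following are equivalent for a Hopf algebra $H$ over an
algebraically closed field $k$.
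\begin{enumerate}
\item[(i)] For every algebraically closed field $L \supseteq k$ and
every associative $H_L$-comodule algebra $R$ over $L$, the map
$P \mapsto (P:H_L)$ sends $\Rat R$ onto the set of $H_L$-rational
ideals, and its fibres are the orbits of the group of characters
$H_L \to L$.
\item[(ii)] $H$ is commutative modulo its prime radical.
\end{enumerate}
\end{thm}

Condition (ii) holds for the duals of finite-dimensional pointed
Hopf algebras and, in characteristic $\neq 2$, for the bosonized
coordinate rings of affine supergroup schemes.

\subsection{}
The bijection \eqref{E:bij} originates in a question of Dixmier.
Under Goldie hypotheses, it is due to M{\oe}glin and Rentschler
\cite{MR81}, \cite{MR86} in characteristic $0$ and to Vonessen
\cite{Vo} in general. For connected $G$ in the setting of
\eqref{E:bij}, Lorenz described $\Rat_I R$ by equivariant embeddings
$\cC(R/I) \to k(G)$ \cite[Theorem 22]{L08}. He then gave an order
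isomorphism between $\Spec_I R$ and the set of $G$-stable primes of
$\cC(R/I) \otimes k(G)$ \cite[Theorem 9]{L09}. Lorenz, Nguyen and
Yammine \cite{LNY} obtained a similar order isomorphism for
coactions of commutative Hopf domains, again for associative
algebras over an algebraically closed field. For tori,
Theorem~\ref{T:strata}(a) is the stratification theorem of Goodearl
and Letzter \cite{GL}, extended to all associative algebras in
\cite{L14}; a Poisson version is due to Goodearl \cite{Go}.
Coulembier and Sherman \cite[Theorem B]{CS}, extending a result of
Magid, showed that $G$-simple commutative algebras come from
homogeneous spaces, for any affine group scheme over an
algebraically closed field. Rational ideals for general Hopf algebra
actions were studied by Lorenz in \cite{L20}, where a description of
the fibres is asked for.

Several of our tools are known. The facts on central closures in
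Section~\ref{S:C} are versions of results in \cite{Ma}, \cite{EMO}
and \cite[Section 1]{L08}, and Lemma~\ref{L:Capelli} is a form of
Razmyslov's rank theorem \cite{Ra}. Lemma~\ref{L:limit} is a variant
of the projective limit argument of Hochschild and Mostow \cite{HM};
the triviality of torsors that it entails is due to Deligne and to
Wibmer (see \cite{Wi}). We include proofs of these tools in the
generality needed here. The earlier transitivity theorems are not
used.

\subsection{}
Two questions about Theorem~\ref{T:Hopf} are not settled here. When
(ii) fails, the proof shows that the assertion about fibres fails;
it does not decide whether surjectivity alone holds for coactions of
all Hopf algebras. Nor do we know whether the case $L = k$ of (i)
already implies (ii).

\section{The extended centroid} \label{S:C}

Throughout, $k$ is a field, $\otimes = \otimes_k$, and
$M_L = M \otimes L$. We fix an affine group scheme $G$ over $k$. A
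$G$-module is a $k[G]$-comodule, so it is the directed union of its
finite-dimensional submodules. Taking $G$ to be trivial in a
definition or statement gives its version without group action.

\subsection{Algebras and ideals} \label{SS:alg}
A \emph{$k$-algebra} is a vector space $R$ together with vector
spaces $W_n$ and linear maps $W_n \otimes R^{\otimes n} \to R$ for
$n \ge 1$. Thus each element of $W_n$ gives an $n$-linear
\emph{basic operation} on $R$. A subspace is an \emph{ideal} if it
contains every value of a basic operation that has at least one
argument in the subspace. Factor algebras and scalar extensions
$R_L$ are formed in the evident way.

Let $\cM_n = \cM_n(R)$ be the span of all $n$-linear maps
$R^n \to R$ that arise from the identity and the basic operations by
composing, permuting arguments, and substituting elements of $R$ for
some of the arguments. The ideals of $R$ are the submodules for the
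multiplication algebra $\cM = \cM_1$. If $J$ is an ideal of $R_L$,
then every $p \in \cM_n(R)$ induces an operation on $R_L/J$, again
written $p$, and these operations span $\cM_n(R_L/J)$ over $L$. An
$\cM$-linear map $q \colon A \to R$ on an ideal $A$ satisfies
\begin{equation} \label{E:move}
q\,p(a,r) = p(qa,r)\ , \quad q\,p(r,a) = p(r,qa)
\qquad (p \in \cM_2,\ a \in A,\ r \in R).
\end{equation}

For subsets $A,B \subseteq R$, let $A * B$ be the span of all
$p(a,b)$ with $p \in \cM_2$, $a \in A$, $b \in B$. This is an ideal.
It depends only on the ideals generated by $A$ and $B$, and it lies
in both of them. We call $R$ \emph{prime} if $R \neq 0$ and
$A * B \neq 0$ for all nonzero ideals $A,B$. An ideal $P$ is prime
if $R/P$ is. The closed subsets of the set $\Spec R$ of all primes
are the sets $\{ P \mid P \supseteq T \}$ with $T \subseteq R$.

For an associative algebra with $1$, take $W_2 = k$ and $W_n = 0$
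otherwise. Then $\cM$-linear maps are bimodule maps and
$A * B = AB + BA$ for ideals $A,B$. Since $AB = 0$ implies
$(A \cap B)^2 = 0$, primeness has its usual meaning. For a Poisson
algebra, take in addition $W_1 = R$, acting by the bracket; the
primes are then the Poisson primes.

\subsection{Actions and $G$-primes} \label{SS:action}
We say that \emph{$G$ acts on $R$} if $R$ and all $W_n$ are
$G$-modules and the structure maps are $G$-linear. In this case,
$\cM_n$ is a $G$-module and the evaluation map
$\cM_n \otimes R^{\otimes n} \to R$ is $G$-linear. Indeed, the
operations with a given pattern of composition are parametrized by a
tensor product $T$ of copies of $R$ and of the $W_j$, and
$T \otimes R^{\otimes n} \to R$ is $G$-linear. Hence $\cM_n$ is the
quotient of the direct sum of these $T$ by a $G$-submodule.

It follows that $A * B$ is a \emph{$G$-ideal}, that is, an ideal and
a $G$-submodule, whenever $A$ and $B$ are. Likewise, the largest
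$G$-submodule $(J:G)$ of an ideal $J$ is a $G$-ideal. For a field
$L \supseteq k$, the group $G(L)$ acts on $R_L$ and normalizes each
$\cM_n(R_L)$.

We call $R$ \emph{$G$-prime} if $R \neq 0$ and $A * B \neq 0$ for
all nonzero $G$-ideals $A,B$. Then also $A \cap B \neq 0$. The set
of $G$-ideals $I$ such that $R/I$ is $G$-prime is denoted by
$\GSpec R$.

\begin{lem} \label{L:onto}
The assignment $P \mapsto (P:G)$ maps $\Spec R$ onto $\GSpec R$.
\end{lem}

\begin{proof}
A $G$-ideal lies in $P$ if and only if it lies in $(P:G)$; so
$(P:G)$ is $G$-prime for $P \in \Spec R$. Now let $R$ be $G$-prime.
A finite-dimensional $G$-submodule that lies in the union of a chain
of ideals lies in one of them. By Zorn's Lemma, some ideal $P$ is
therefore maximal with $(P:G) = 0$, and $P \neq R$. If
$A,B \supsetneq P$ are ideals, then $(A:G) * (B:G)$ is a nonzero
$G$-ideal, whence $A * B \not\subseteq P$. Thus $P$ is prime.
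\end{proof}

\subsection{The field $\cC_G(R)$} \label{SS:field}
Let $R$ be $G$-prime. A \emph{partial scalar} is a map
$q \colon A \to R$ on a nonzero $G$-ideal $A$ that is both
$\cM$-linear and $G$-linear. By \eqref{E:move}, we have
$\Ker q * qA = 0$; so $q$ is zero or injective. In particular, two
partial scalars that agree on some nonzero $G$-ideal agree wherever
both are defined. We identify them in this case.

Given $q \colon A \to R$ and $q' \colon A' \to R$, the sum is
defined on $A \cap A'$, and both composites are defined on $A * A'$.
The composites agree there, since each sends $p(a,a')$ to
$p(qa,q'a')$. A nonzero $q$ has the inverse $qA \to A$. Hence the
partial scalars form a field $\cC_G(R) \supseteq k$. For trivial
$G$, this is the \emph{extended centroid} $\cC(R)$.

The algebra $R$ is \emph{$G$-rational} if it is $G$-prime and
$\cC_G(R) = k$. An ideal is ($G$-)rational if its factor algebra is.
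In the setting of \cite{L08}, the elements of $\cC(R)^G$ are the
classes of equivariant bimodule maps on nonzero $G$-stable ideals
\cite[\S\S1.2, 2.3]{L08}; so the definitions agree.

\subsection{Submodules of $R^m$}
For $N \subseteq R^m$, we let $A * N$ be the span of the tuples
$p(a,n) = (p(a,n_1),\dots,p(a,n_m))$ with $p \in \cM_2$, $a \in A$,
$n \in N$.

\begin{lem} \label{L:sub}
Let $R$ be $G$-prime and let $N \subseteq R^m$ be a subspace that is
stable under the componentwise actions of $\cM$ and $G$. There are a
subset $\Sigma \subseteq \{1,\dots,m\}$, a nonzero $G$-ideal $A$ and
partial scalars $q_{ji} \colon A \to R$ $(j \in \Sigma$,
$1 \le i \le m)$, with $q_{ji} = \delta_{ji}$ for $i \in \Sigma$,
such that
$$
A * N \ \subseteq\ N_0 := \Bigl\{ \sum_{j \in \Sigma}
(q_{j1}a_j,\dots,q_{jm}a_j) \Bigm| a_j \in A \Bigr\}
\ \subseteq\ N \ .
$$
\end{lem}

\begin{proof}
Choose $\Sigma$ minimal such that the projection $N \to R^\Sigma$ is
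injective. For $j \in \Sigma$, let $N_j$ consist of all $n \in N$
with $n_i = 0$ for $i \in \Sigma \setminus \{j\}$. By minimality,
$N_j \neq 0$. The $j$-th coordinate maps $N_j$ isomorphically onto a
$G$-ideal $A_j$, and the $i$-th coordinate then defines
$q_{ji} \colon A_j \to R$. Put $A = \bigcap_j A_j$, with $A = R$ if
$\Sigma$ is empty. Clearly $N_0 \subseteq N$. An element of $A * N$
lies in $N$ and has all its coordinates in $A$. Hence it has the
same $\Sigma$-coordinates as some element of $N_0$, and so it equals
that element.
\end{proof}

\subsection{Capelli maps} \label{SS:Capelli}
For a subspace $V \subseteq R$ and $r,d \ge 1$, let
$$
c \colon \cM_{rd} \otimes \bigl(\textstyle\bigwedge^r V
\bigr)^{\otimes d} \longrightarrow R
$$
be the map that first applies
$v_1 \wedge \dots \wedge v_r \mapsto \sum_\sigma \sgn(\sigma)\,
v_{\sigma 1} \otimes \dots \otimes v_{\sigma r}$ in each of the $d$
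factors and then evaluates. The image of $c$ is an ideal. If $V$ is
a $G$-submodule, then $c$ is $G$-linear.

\begin{lem} \label{L:Capelli}
Let $R$ be rational and let $v_1,\dots,v_r \in R$ be linearly
independent. For each $d \ge 1$, there is a $p \in \cM_{rd}$ with
$c(p,(v_1 \wedge \dots \wedge v_r)^{\otimes d}) \neq 0$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:sub}, with $G$ trivial, to
$N = \cM.(v_1,\dots,v_r)$. Then $q_{ji} \in k$, and the inclusion
$A * N \subseteq N_0$ gives
$A * (v_i - \sum_{j \in \Sigma} q_{ji}v_j) = 0$. Since $R$ is prime,
$v_i = \sum_{j \in \Sigma} q_{ji}v_j$ for all $i$. Linear
independence forces $\Sigma = \{1,\dots,r\}$; so $N$ contains
$A \oplus \dots \oplus A$.

Using primeness repeatedly, we find $p_0 \in \cM_{rd}$ and
$a_{hi} \in A$ $(1 \le h \le d$, $1 \le i \le r)$ with
$p_0(a_{11},\dots,a_{dr}) \neq 0$. Choose $m_{hi} \in \cM$ with
$m_{hi}v_j = \delta_{ij}a_{hi}$, and put
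$p(x_{11},\dots,x_{dr}) = p_0(m_{11}x_{11},\dots,m_{dr}x_{dr})$.
Only the identity permutations contribute to
$c(p,(v_1 \wedge \dots \wedge v_r)^{\otimes d})$, and this element
equals $p_0(a_{11},\dots,a_{dr})$.
\end{proof}

\subsection{Scalar extensions}

\begin{lem} \label{L:scalar}
Let $L/k$ be a field extension.
\begin{enumerate}
\item[(a)] If $R$ is $G$-rational, then every nonzero $G_L$-ideal of
$R_L$ has nonzero intersection with $R$.
\item[(b)] $R$ is rational over $k$ if and only if $R_L$ is rational
over $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a $k$-basis $(\lambda_i)$ of $L$.

(a) Let $B$ be the ideal in question. Choose a minimal finite set
$F$ such that $B_F = B \cap \sum_{i \in F} R \otimes \lambda_i$ is
nonzero. Each coordinate with index in $F$ is injective on $B_F$.
Hence $B_F = \{ \sum_i q_i a \otimes \lambda_i \mid a \in A \}$ for
a nonzero $G$-ideal $A$ and nonzero partial scalars $q_i$. Since
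$q_i \in k$, the ideal $B$ contains
$A \otimes \sum_i q_i\lambda_i$, and so $A \subseteq B$.

(b) If $R$ is rational, then $R_L$ is prime by (a). Let
$q \colon B \to R_L$ be a partial scalar. For $a \in A = B \cap R$,
write $qa = \sum_i q_i a \otimes \lambda_i$. The $q_i$ are partial
scalars of $R$; so they belong to $k$. Evaluation at one $a \neq 0$
shows that almost all of them vanish. Thus $q$ is multiplication by
$\sum_i q_i\lambda_i$ on $A_L$. Conversely, let $R_L$ be rational.
Then $R$ is prime, because $(A * B)_L = A_L * B_L$. A partial scalar
$q$ of $R$ extends to one of $R_L$. Hence
$qa \otimes 1 = a \otimes \lambda$ for some $\lambda \in L$ and all
$a$ in the domain of $q$, which forces $\lambda \in k$.
\end{proof}

\subsection{Points} \label{SS:points}
An \emph{$L$-point} of $R$ is a rational ideal $\fP$ of the
$L$-algebra $R_L$. Given $\fP$, we write
$$
S = R_L/\fP\ , \qquad \phi \colon R \to S\ , \qquad
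P = \Ker\phi = \fP \cap R\ .
$$
The ideal $P$ is prime, since $S = L\phi(R)$ is prime.

\begin{lem} \label{L:value}
Let $\fP$ be an $L$-point and let $q \colon A \to R$ be an
$\cM$-linear map on an ideal $A \not\subseteq P$. There is a unique
$\lambda \in L$ with $\phi(qa) = \lambda\phi(a)$ for all $a \in A$.
\end{lem}

\begin{proof}
Suppose that $\sum_i \lambda_i\phi(a_i) = 0$ with $a_i \in A$ and
$\lambda_i \in L$, and put $s = \sum_i \lambda_i\phi(qa_i)$. For
$p \in \cM_2$ and $a \in A$, equation \eqref{E:move} gives
$p(s,\phi a) = p(\sum_i \lambda_i\phi a_i,\phi(qa)) = 0$. Hence
$s = 0$, because $S$ is prime. So $q$ induces a partial scalar
$L\phi(A) \to S$, and this belongs to $\cC(S) = L$.
\end{proof}

Applied to $R/P$, the lemma yields a $k$-embedding
$\iota_\fP \colon \cC(R/P) \to L$.

\begin{prop} \label{P:points}
The map $\fP \mapsto (P,\iota_\fP)$ is a bijection from the
$L$-points of $R$ to the pairs consisting of a prime $P$ of $R$ and
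a $k$-embedding $\cC(R/P) \to L$. It is natural in $L$.
\end{prop}

\begin{proof}
Naturality is clear from Lemma~\ref{L:scalar}(b). For bijectivity,
we may assume that $R$ is prime and consider only $P = 0$. Put
$C = \cC(R)$. For $t = \sum_i r_i \otimes q_i \in R_C$ and
$p \in \cM_2(R)$, define
$$
p[t,d] = \sum_i p(r_i,q_i d) \in R \ .
$$
Here $d$ ranges over a sufficiently small nonzero ideal $D$ of $R$;
two expressions for $t$ give the same values after shrinking $D$.
Let $\fZ$ be the set of all $t$ such that, for some $D$, all
$p[t,d]$ vanish.

We have $p[tq,d] = p[t,qd]$ for $q \in C$, and $p[mt,d] = p'[t,d]$
for $m \in \cM$, where $p'(x,y) = p(mx,y)$. Hence $\fZ$ is an ideal
of $R_C$. Primeness gives $\fZ \cap R = 0$. By \eqref{E:move}, $\fZ$
contains $qa \otimes 1 - a \otimes q$ for $q \in C$ and $a$ in the
domain of $q$. Therefore, in the algebra
$\widetilde R = R_C/\fZ \supseteq R$, we have
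$p(t,d) = p[t,d] \in R$. Consequently, every nonzero ideal of
$\widetilde R$ meets $R$, and so $\widetilde R$ is prime.

Let $f \colon B \to \widetilde R$ be a partial scalar and choose
$0 \neq b \in B \cap R$. For small $D$, the nonzero ideal $b * D$ of
$R$ is mapped into $R$ by $f$, because $f\,p(b,d) = p(fb,d)$. So $f$
agrees with some $q \in C$ on this ideal, and hence $f = q$. Thus
$\fZ$ is a $C$-point. For any embedding $\iota \colon C \to L$, it
follows that $\fZ \otimes_C L$ is an $L$-point with pair
$(0,\iota)$.

Now let $\fP$ be any $L$-point with pair $(0,\iota)$. The map
$\psi \colon R_C \to S$, $r \otimes q \mapsto \iota(q)\phi(r)$,
satisfies $p(\psi t,\phi d) = \phi(p[t,d])$. Since $S$ is prime,
$\psi(\fZ) = 0$; that is, $\fP \supseteq \fZ \otimes_C L$. If this
inclusion were strict, then the image of $\fP$ in
$\widetilde R \otimes_C L$ would meet $\widetilde R$ by
Lemma~\ref{L:scalar}(a). It would then meet $R$, contrary to
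$P = 0$.
\end{proof}

Let $\fP$ be an $L$-point and put $I = (P:G)$. No nonzero $G$-ideal
of $R/I$ lies in $P/I$. So Lemma~\ref{L:value}, applied to $R/I$,
also gives an embedding $\cC_G(R/I) \to L$. For the point that
corresponds to $(P,\mathrm{Id})$, this is an embedding
\begin{equation} \label{E:hearts}
\cC_G(R/(P:G)) \hookrightarrow \cC(R/P)\ ,
\end{equation}
which we regard as an inclusion. By naturality, the embedding given
by any other $\fP$ over $P$ is the restriction of $\iota_\fP$.

\section{Homogeneous spaces} \label{S:hom}

In this section, $G$ is an affine group scheme over a field $K$.
Recall that $G$ is the inverse limit of its quotients $\overline G$
of finite type. All actions on schemes are assumed to factor through
such a quotient. A nonempty $G$-scheme $X$ of finite type over $K$
is \emph{homogeneous} if the map
$\overline G \times X \to X \times X$, $(g,x) \mapsto (g.x,x)$, is
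faithfully flat.

\subsection{Orbits} \label{SS:orbits}
Let $G$ act on a projective $K$-scheme $Y$, and let $y \in Y(L)$ for
a field $L \supseteq K$. We use the following standard facts; see
\cite[III, \S3]{DG} or \cite[Chapter 7]{Mi}. The orbit map
$G_L \to Y_L$ is the composite of a faithfully flat map onto the
homogeneous scheme $O(y) \cong G_L/G_y$ and an immersion. The orbit
$O(y)$ is open and dense in the schematic image $Z(y)$ of the orbit
map. Both $O(y)$ and $Z(y)$ commute with extension of $L$.

\begin{lem} \label{L:descent}
Let $Z \subseteq Y$ be a closed subscheme such that
$Z_{L_0} = Z(y_0)$ for some field $L_0 \supseteq K$ and some
$y_0 \in Y(L_0)$. Then $Z$ has a $G$-stable homogeneous open
subscheme $X$ such that $O(y) = X_L$ whenever $y \in Y(L)$ satisfies
$Z(y) = Z_L$.
\end{lem}

\begin{proof}
If $y,y' \in Y(L)$ and $Z(y) = Z(y')$, then $O(y) = O(y')$. For,
these dense open subschemes share a geometric point, and hence they
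have the same geometric points.

The projection $Z_{L_0} \to Z$ is surjective and open
\cite[Tag 0383]{St}. Let $X$ be the image of $O(y_0)$. Assume that
$Z(y) = Z_L$, and let $z \in Z_L$ and $z_0 \in Z_{L_0}$ have the
same image in $Z$. Choose a point of $Z_L \times_Z Z_{L_0}$ above
both, with residue field $\Omega$. Then $\Omega$ extends $L$ and
$L_0$, and $O(y)_\Omega = O(y_0)_\Omega$ by the first paragraph. So
$z \in O(y)$ if and only if $z_0 \in O(y_0)$. This proves that
$O(y) = X_L$. In particular, $X_{L_0}$ is $G_{L_0}$-stable and
homogeneous, and both properties descend to $X$.
\end{proof}

\subsection{Inverse limits}
A \emph{pro-homogeneous space} of $G$ is an inverse system
$X = (X_\alpha)$, over a directed set, of homogeneous $G$-schemes
and equivariant morphisms. We put
$$
X(L) = \varprojlim X_\alpha(L)\ , \qquad
|X| = \varprojlim |X_\alpha|\ , \qquad
\kappa(x) = \varinjlim \kappa(x_\alpha) \quad (x \in |X|),
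$$
and give $|X|$ the limit topology. An element of $X(L)$ amounts to a
point $x \in |X|$ together with a $K$-embedding $\kappa(x) \to L$.
If the transition maps are eventually isomorphisms, then we identify
$X$ with the resulting scheme.

\begin{lem} \label{L:limit}
Let $(G_\alpha)$ be an inverse system, over a directed set, of
linear algebraic groups over an algebraically closed field, viewed
as groups of points. Let $(X_\alpha)$ be an inverse system of
nonempty sets such that $G_\alpha$ acts transitively on $X_\alpha$
with closed stabilizers and the transition maps are equivariant.
Then $\varprojlim X_\alpha \neq \varnothing$.
\end{lem}

\begin{proof}
Consider families $(x_\alpha)_{\alpha \in D}$ with
$x_\alpha \in X_\alpha$, where $D$ is a subset of the index set. For
a finite set $F \subseteq D$ and an upper bound $\gamma$ of $F$, let
$X_\gamma^F$ consist of the elements of $X_\gamma$ that map to
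$x_\alpha$ for all $\alpha \in F$. Call the family \emph{liftable}
if all $X_\gamma^F$ are nonempty. The empty family is liftable; so
Zorn's Lemma provides a maximal liftable family.

Suppose that $\beta \notin D$. Each $X_\gamma^F$ is a single orbit
of the closed subgroup of $G_\gamma$ that fixes all $x_\alpha$ with
$\alpha \in F$. For $\gamma \ge \beta$, the image $Y_{F,\gamma}$ of
$X_\gamma^F$ in $X_\beta$ is therefore an orbit of the image
$T_{F,\gamma}$ of that subgroup, which is closed in $G_\beta$. Both
$Y_{F,\gamma}$ and $T_{F,\gamma}$ decrease as $F$ and $\gamma$ grow.
By the descending chain condition, the $T_{F,\gamma}$ are eventually
constant, and then so are the $Y_{F,\gamma}$. Hence some $x_\beta$
lies in all $Y_{F,\gamma}$. Adjoining it gives a larger liftable
family, a contradiction.

Thus $D$ is the whole index set. Liftability for
$F = \{\alpha,\gamma\}$ with $\alpha \le \gamma$ says that
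$x_\gamma$ maps to $x_\alpha$.
\end{proof}

\begin{prop} \label{P:transitive}
Let $X$ be a pro-homogeneous space of $G$ and let
$\Omega \supseteq K$ be algebraically closed. Then $X(\Omega)$ is
nonempty and $G(\Omega)$ acts transitively on it.
\end{prop}

\begin{proof}
Use the directed set of all pairs $(\alpha,\overline G)$, where
$\overline G$ is a quotient of finite type through which $G$ acts on
$X_\alpha$. Lemma~\ref{L:limit}, for the groups
$\overline G(\Omega)$ and the sets $X_\alpha(\Omega)$, gives
$X(\Omega) \neq \varnothing$. For $x,y \in X(\Omega)$, the set
$\{ g \in \overline G(\Omega) \mid g.x_\alpha = y_\alpha \}$ is
nonempty, and the stabilizer of $y_\alpha$ in $\overline G(\Omega)$
acts simply transitively on it. Applied to these sets, the lemma
yields an element of $\varprojlim \overline G(\Omega) = G(\Omega)$
that sends $x$ to $y$.
\end{proof}

\section{The strata} \label{S:strata}

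We return to an action of the $k$-group scheme $G$ on $R$ and fix
$I \in \GSpec R$. Passing to $R/I$, we assume until the end of
\S\ref{SS:proof} that $I = 0$. We put $K = \cC_G(R)$, and $L$
denotes a field extension of $K$.

\subsection{Points of a stratum} \label{SS:X}
Let $\sX(L)$ be the set of all $L$-points $\fP$ of $R$ such that
\begin{enumerate}
\item[(i)] $\fP$ contains no nonzero $G$-ideal of $R$, and
\item[(ii)] $qa \otimes 1 - a \otimes q \in \fP$ for every partial
scalar $q \colon A \to R$ and all $a \in A$.
\end{enumerate}
By Proposition~\ref{P:points} and \eqref{E:hearts}, there is a
natural bijection
\begin{equation} \label{E:pairs}
\sX(L) \ \cong\ \{ (P,\iota) \mid P \in \Spec_0 R,\
\iota \colon \cC(R/P) \to L \text{ a $K$-embedding} \}\ .
\end{equation}

\begin{lem} \label{L:X}
\begin{enumerate}
\item[(a)] $\sX(L)$ is stable under $G(L)$.
\item[(b)] Let $L \subseteq L'$. An $L$-subspace $Y \subseteq R_L$
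belongs to $\sX(L)$ if and only if $Y \otimes_L L' \in \sX(L')$.
\item[(c)] $L$ is contained in an algebraically closed field
$\Omega$ with $\sX(\Omega) \neq \varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $G(L)$ normalizes all $\cM_n(R_L)$, it permutes the
$L$-points. Conditions (i) and (ii) prescribe whether $\fP$ contains
certain $G_L$-submodules of $R_L$, namely the $A_L$ and the images
of the maps $q \otimes 1 - 1 \otimes q \colon A_L \to R_L$. So both
conditions are preserved.

(b) Being an ideal and conditions (i) and (ii) are unaffected by
field extension. The same holds for rationality, by
Lemma~\ref{L:scalar}(b).

(c) By Lemma~\ref{L:onto}, there is a $P \in \Spec_0 R$. Choose
$\Omega$ so that it also contains a $K$-isomorphic copy of
$\cC(R/P)$.
\end{proof}

\subsection{Fibres of submodules}
Let $E$ be a finite-dimensional $k$-vector space and
$N \subseteq E \otimes R$ a subspace. For $\fP \in \sX(L)$, with $S$
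and $\phi$ as in \S\ref{SS:points}, let $N(\fP)$ denote the smallest
$L$-subspace of $E_L$ such that
$(1 \otimes \phi)(N) \subseteq N(\fP) \otimes_L S$.

\begin{lem} \label{L:fibre}
Assume that $E$ is a $G$-module and that $N$ is stable under
$1 \otimes \cM$ and under the diagonal action of $G$. There is a
$K$-subspace $E_0 \subseteq E_K$ such that, for all $L$ and all
$\fP \in \sX(L)$, the $G_L$-submodule of $E_L$ generated by $N(\fP)$
is $E_0 \otimes_K L$.
\end{lem}

\begin{proof}
Let $\mathcal A \subseteq \End_k E$ be the image of the dual algebra
$k[G]^*$. The $G_L$-submodules of $E_L$ are the $\mathcal A$-stable
$L$-subspaces. Put $N' = (\mathcal A \otimes 1)N$. Then $N'$ is
$\cM$-stable, and $N'(\fP) = \mathcal A\,N(\fP)$ is the submodule to
be determined.

The space $N'$ is the $G$-submodule generated by $N$ for the action
on the first factor. For every commutative $k$-algebra $\Gamma$ and
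every $g \in G(\Gamma)$, diagonal stability gives
$$
(1 \otimes g)(N \otimes \Gamma) =
(g^{-1} \otimes 1)(N \otimes \Gamma)\ .
$$
Hence $N'$ is also the $G$-submodule generated by $N$ for the action
on the second factor. After choosing a basis of $E$, we may
therefore apply Lemma~\ref{L:sub} to $N' \subseteq R^m$. In the
notation of that lemma, let $E_0$ be the $K$-span of the rows
$e_j = (q_{j1},\dots,q_{jm})$. By condition (ii),
$$
(1 \otimes \phi)(N_0) = \sum_{j \in \Sigma} e_j \otimes \phi(A)\ ,
$$
and $\phi(A) \neq 0$ by (i). Thus
$E_0 \otimes_K L \subseteq N'(\fP)$. Conversely, let $\xi$ be an
$L$-linear form on $E_L$ that vanishes on $E_0$. For $n \in N'$, put
$s = (\xi \otimes \phi)(n) \in S$. Since $A * N' \subseteq N_0$, we
have $p(\phi a,s) = (\xi \otimes \phi)(p(a,n)) = 0$ for all
$p \in \cM_2$ and $a \in A$. Hence $s = 0$, and so $\xi$ vanishes on
$N'(\fP)$.
\end{proof}

\subsection{Grassmannians} \label{SS:Gr}
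Let $V \neq 0$ be a finite-dimensional $G$-submodule of $R$. Define
$r(V)$ to be the largest $n$ such that the Capelli map
$c \colon \cM_n \otimes \bigwedge^n V \to R$ is nonzero.

\begin{lem} \label{L:rank}
For every $\fP \in \sX(L)$, the subspace $V_L \cap \fP$ has
codimension $r(V)$ in $V_L$.
\end{lem}

\begin{proof}
Put $\overline V = L\phi(V) \cong V_L/(V_L \cap \fP)$. The map
$\phi \circ c$ on $\cM_n \otimes \bigwedge^n V$ is zero for
$n > \dim_L \overline V$. It is nonzero for
$1 \le n \le \dim_L \overline V$, by Lemma~\ref{L:Capelli} for $S$.
Since the image of $c$ is a $G$-ideal, condition (i) shows that
$\phi \circ c = 0$ if and only if $c = 0$.
\end{proof}

Write $r = r(V)$ and let $\Gr_V$ be the Grassmannian, over $K$, of
subspaces of codimension $r$ in $V_K$. Each $\fP \in \sX(L)$ gives a
point
$$
y_V(\fP) = V_L \cap \fP \in \Gr_V(L)\ .
$$
Under the Pl\"ucker embedding of $\Gr_V$ into
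$\mathbb P = \operatorname{Proj} \Sym(\bigwedge^r V_K)$, this point
is represented by the linear form
$\ell \colon \bigwedge^r V_L \to \bigwedge^r \overline V \cong L$.
Put $U_d = (\bigwedge^r V)^{\otimes d}$ and
$\ell^d = \ell^{\otimes d} \in (U_d^*)_L$. Every form of degree $d$
on $\mathbb P_L$ is the image of some $u \in (U_d)_L$, and its value
at $\ell$ is $\ell^d(u)$.

The element $\phi(c(p,u))$ depends on $u$ only through its image in
the one-dimensional space $(\bigwedge^r \overline V)^{\otimes d}$.
Hence there are $s_p \in S$ such that
\begin{equation} \label{E:Pluecker}
\phi(c(p,u)) = \ell^d(u)\,s_p \qquad (p \in \cM_{rd},\ u \in U_d).
\end{equation}
By Lemma~\ref{L:Capelli}, not all $s_p$ are zero.

\begin{prop} \label{P:XV}
There is a $G_K$-stable homogeneous subscheme $X_V$ of $\Gr_V$ such
that $O(y_V(\fP)) = (X_V)_L$ for all $L$ and all $\fP \in \sX(L)$.
\end{prop}

\begin{proof}
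The Capelli map yields a $G$-linear map
$\cM_{rd} \to U_d^* \otimes R$. Its image $N$ is $\cM$-stable, and
\eqref{E:Pluecker} says that $N(\fP) = L\ell^d$. By
Lemma~\ref{L:fibre}, the $G_L$-submodule generated by $\ell^d$ is
$E_d \otimes_K L$ for a subspace $E_d \subseteq (U_d^*)_K$ that does
not depend on $L$ or $\fP$.

The form given by $u \in (U_d)_L$ vanishes on the scheme
$Z(y_V(\fP))$ exactly if the regular function
$g \mapsto (g.\ell^d)(u)$ on $G_L$ is zero. This means that $u$ is
orthogonal to the submodule generated by $\ell^d$, that is,
$u \in E_d^\perp \otimes_K L$. Let $Z \subseteq \mathbb P$ be the
closed subscheme defined by the $E_d^\perp$ with $d \ge 1$. Then
$Z_L = Z(y_V(\fP))$ for all $L$ and $\fP$. Since some $\sX(L)$ is
nonempty, we have $Z \subseteq \Gr_V$, and Lemma~\ref{L:descent}
applies.
\end{proof}

\subsection{The space $X_I$}
Let $V \subseteq V'$ be as in \S\ref{SS:Gr}. We show that
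$y \mapsto y \cap V$ defines a morphism $X_{V'} \to X_V$. Let
$V' \otimes \cO \to \mathcal Q$ be the universal quotient bundle on
$X_{V'}$, and let $\mathcal T$ be the cokernel of
$V \otimes \cO \to \mathcal Q$. Choose $L$ and $\fP \in \sX(L)$, and
consider the faithfully flat map $G_L \to X_{V'}$,
$g \mapsto g.y_{V'}(\fP)$. Since $V$ is $G$-stable, the pullback of
$\mathcal T$ along this map is isomorphic to
$(\overline{V'}/\overline V) \otimes_L \cO_{G_L}$. Hence
$\mathcal T$ is locally free of rank $r(V') - r(V)$.

The image of $V \otimes \cO$ in $\mathcal Q$ is thus locally free of
rank $r(V)$, and it commutes with base change. This gives an
equivariant morphism $X_{V'} \to \Gr_V$, $y \mapsto y \cap V$. Its
composite with the above map $G_L \to X_{V'}$ is the orbit map of
$y_V(\fP)$. By faithful flatness, the morphism factors through
$X_V$.

The $X_V$ therefore form a pro-homogeneous space of $G_K$, which we
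denote by $X = X_I$.

\begin{prop} \label{P:X}
The map $\fP \mapsto (y_V(\fP))_V$ is a $G(L)$-equivariant bijection
$\sX(L) \to X(L)$, natural in $L$.
\end{prop}

\begin{proof}
Equivariance and naturality are clear. The map is injective, because
$R$ is the union of the $V$. Given $y = (y_V) \in X(L)$, put
$Y = \bigcup_V y_V$. This is a subspace of $R_L$ with
$V_L \cap Y = y_V$ for all $V$. Choose $\Omega \supseteq L$ as in
Lemma~\ref{L:X}(c) and $\fP \in \sX(\Omega)$. By
Proposition~\ref{P:transitive}, some $g \in G(\Omega)$ carries
$(y_V(\fP))_V$ to $y$. Then $Y \otimes_L \Omega = g.\fP$, and parts
(a) and (b) of Lemma~\ref{L:X} give $Y \in \sX(L)$.
\end{proof}

\subsection{Proof of Theorems~\ref{T:strata} and \ref{T:rat}}
\label{SS:proof}

\subsubsection{}
By \eqref{E:pairs} and Proposition~\ref{P:X}, the pairs
$(P,\cC(R/P) \to L)$ are in natural bijection with the pairs
$(x,\kappa(x) \to L)$. Let $(P,\mathrm{Id})$ correspond to $(x,j)$
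and let $(x,\mathrm{Id})$ correspond to $(P',j')$. Naturality gives
$(P',jj') = (P,\mathrm{Id})$. So $P' = P$ and $j$ is an isomorphism.
The same argument applies when starting from a point $x$. We obtain
a $G(k)$-equivariant bijection $P \mapsto x_P$ from $\Spec_0 R$ to
$|X|$ with $\kappa(x_P) \cong \cC(R/P)$. Part (b) of
Theorem~\ref{T:strata} follows at once.

\subsubsection{}
Next, we compare the topologies. Let $\fP$ be the point that
corresponds to $(P,\mathrm{Id})$. For $a \in V$, we have $a \in P$
if and only if $a \in y_V(\fP)$, and this is a closed condition on
the image of $x_P$ in $X_V$. Thus closed subsets of $\Spec_0 R$ go
to closed subsets of $|X|$.

Conversely, every closed subset of $|X|$ is an intersection of zero
sets of forms $u \in (U_d)_K$, for various $V$ and $d$. Write
$u = \sum_i u_i \otimes q_i$, with all $q_i$ defined on a nonzero
$G$-ideal $A$. Let $T_u \subseteq R$ be the set of all elements
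$$
t = \sum_i p'\bigl(c(p,u_i),\,q_i a\bigr)
\qquad (p \in \cM_{rd},\ p' \in \cM_2,\ a \in A).
$$
By \eqref{E:Pluecker} and condition (ii) in \S\ref{SS:X}, we have
$\phi(t) = \ell^d(u)\,p'(s_p,\phi a)$. Now $S$ is prime,
$\phi(A) \neq 0$, and some $s_p$ is nonzero. Hence $T_u \subseteq P$
if and only if $\ell^d(u) = 0$. So the zero set of $u$ corresponds
to a closed subset of $\Spec_0 R$. This proves (a).

\subsubsection{}
Let $G$ be of finite type and fix $L$ and $\fP \in \sX(L)$. The
stabilizers of the points $y_V(\fP)$ are closed subschemes of the
noetherian scheme $G_L$, and they decrease as $V$ grows. Hence they
are constant for all $V$ containing some $V_0$. For such $V$, the
map $X_V \to X_{V_0}$ becomes an isomorphism over $L$; so it is an
isomorphism. Thus $X = X_{V_0}$, a subscheme of a Grassmannian. If
$P \in \Rat_0 R$, then we may take $L = K = k$ and $\fP = P$. The
constant value of the stabilizers is their intersection, which is
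$G_P$. This proves (c).

\subsubsection{}
Finally, let $k$ be algebraically closed. By
Theorem~\ref{T:strata}(b), the ideal $(P:G)$ is $G$-rational for
each $P \in \Rat R$, and the fibre over any $I \in \GRat R$ is
$X_I(k)$. By Proposition~\ref{P:transitive}, this fibre is a single
$G(k)$-orbit. Theorem~\ref{T:rat} follows. \qed

\subsection{Consequences and examples} \label{SS:ex}

\begin{cor}
Let $G$ be of finite type, let $I \in \GSpec R$ and put
$K = \cC_G(R/I)$.
\begin{enumerate}
\item[(a)] For $P \in \Spec_I R$, the extension $\cC(R/P)/K$ is
finitely generated of transcendence degree $t \le \dim G$. Every
ascending chain in $\Spec_I R$ that starts at $P$ and can be neither
refined nor prolonged has length $t$.
\item[(b)] If $k$ is finite and $G$ is smooth and connected, then
$\Rat R \to \GRat R$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is dimension theory for the $K$-scheme $X_I$. Part (b)
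follows from Lang's theorem \cite{La} that a homogeneous space of a
smooth connected group over a finite field has a rational point.
\end{proof}

\subsubsection{}
Theorem~\ref{T:rat} fails over every field $k$ that is not
algebraically closed. Such a field has a proper finite extension $R$
that is either Galois or of the form $k(a^{1/p})$ with
$p = \operatorname{char} k$. Let $G$ be the Galois group in the
first case. In the second case, let $G = \mu_p$ act through the
grading by powers of $a^{1/p}$. Then $\cC_G(R) = k$, but $R$ has no
rational ideals. Injectivity can fail as well: for the action of
$\mathbb G_m$ on $k[x^{\pm 1}]$ with weight $2$, the orbits in the
fibre over $0$ correspond to $k^*/k^{*2}$.

\subsubsection{}
Let $G$ be of finite type and let $G'$ be a closed subgroup scheme.
By Chevalley's theorem, $G'$ is the stabilizer of a line $ke$ in a
finite-dimensional $G$-module $E$. The free algebra
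$F = k\langle x,y \rangle = \bigoplus_n F_n$ is rational
\cite[\S1.4.1]{L08}. The group $G$ acts on the affine associative
algebra $R = \bigoplus_n \Sym^n(E^*) \otimes F_n$, and evaluation at
$e$ maps $R$ onto $F$. The kernel $P$ is rational and $G_P = G'$.
Hence $X_{(P:G)} \cong G/G'$. In particular, strata can be
projective varieties.

\subsubsection{}
If $G$ is not of finite type, then a maximal member of the stratum
of a $G$-rational ideal need not be rational, even for algebraically
closed $k$. Let $G$ be the product of $|k|$ copies of $\mathbb G_a$
and let $R = k[G]$. Then $\Spec R$ is the stratum of the
$G$-rational ideal $0$, and $k(t)$ is a factor algebra of $R$.

\section{Coactions of Hopf algebras} \label{S:Hopf}

In this section, $k$ is algebraically closed and all algebras are
associative with $1$. We let $H$ be a Hopf $k$-algebra and $R$ a
right $H$-comodule algebra with coaction
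$\rho \colon R \to R \otimes H$.

\subsection{$H$-rational ideals}
An \emph{$H$-ideal} is an ideal that is also a subcomodule. The
largest $H$-ideal in an ideal $J$ is
$(J:H) = \rho^{-1}(J \otimes H)$, and $A * B = AB + BA$ is an
$H$-ideal whenever $A$ and $B$ are. Apart from local finiteness,
these are the only properties of the action that were used in
Lemma~\ref{L:onto}, in \S\ref{SS:field} and in
Lemma~\ref{L:scalar}(a). Those definitions and results therefore
hold with $H$ in place of $G$, the partial scalars being colinear
bimodule maps. For locally finite actions, this gives the
$H$-rational ideals of \cite{L20}.

The ideal $\fn$ of $H$ that is generated by all commutators is a
Hopf ideal. So $H/\fn = k[G]$ for an affine group scheme $G$. This
group scheme acts on $R$, and $G(L)$ is the group of characters of
$H_L$. For an ideal $J$ of $R$,
$$
(J:H) \subseteq (J:G) =
\rho^{-1}(J \otimes H + R \otimes \fn) \subseteq J \ ,
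$$
and hence $((J:G):H) = (J:H)$. Condition (ii) of
Theorem~\ref{T:Hopf} says that $\fn$ lies in every prime of $H$.

\begin{lem} \label{L:radical}
Assume that $\fn$ lies in every prime of $H$. Let $L \supseteq k$ be
a field and let $P,Q \in \Spec R_L$. Then $(P:H_L) = (Q:H_L)$ if and
only if $(P:G_L) = (Q:G_L)$.
\end{lem}

\begin{proof}
The second equality implies the first by the preceding formula.
Assume the first. By symmetry, it suffices to show that
$(P:G_L) \subseteq Q$.

The ring $T = (R_L/P) \otimes H$ is generated by $H$ and the
centralizer of $H$. So primes of $T$ contract to primes of $H$, and
$(R_L/P) \otimes \fn$ lies in the prime radical of $T$. The coaction
gives a ring homomorphism $\theta \colon R_L \to T$ with kernel
$(P:H_L)$, and $\theta$ maps $(P:G_L)$ into $(R_L/P) \otimes \fn$.

Suppose that $b_0 \in (P:G_L) \setminus Q$. Since $Q$ is prime, we
may choose $b_{n+1} \in b_n R_L b_n \setminus Q$ for all $n \ge 0$.
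The elements of the prime radical are strongly nilpotent
\cite[0.2.6]{McR}; so $\theta(b_n) = 0$ for some $n$. Then
$b_n \in (P:H_L) \subseteq Q$, a contradiction.
\end{proof}

Under the hypothesis of the lemma, the $H$-strata of $\Spec R$ are
thus $G$-strata, and Theorem~\ref{T:strata} describes them.

\subsection{Proof of Theorem~\ref{T:Hopf}}

\subsubsection{}
Assume (ii). This condition passes to $H_L$, because primes of $H_L$
contract to primes of $H$. So it suffices to prove (i) for $L = k$.

Let $P \in \Rat R$. To see that $(P:H)$ is $H$-rational, we may
assume that $(P:H) = 0$. For a partial scalar $q \colon A \to R$,
Lemma~\ref{L:value} gives $\lambda \in k$ with
$(q - \lambda)A \subseteq P$. This image is an $H$-ideal; so
$q = \lambda$. The assertion about fibres follows from
Lemma~\ref{L:radical} and Theorem~\ref{T:rat}.

\subsubsection{}
For surjectivity, let $R$ be $H$-rational. Choose a prime $P$ with
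$(P:H) = 0$ and put $I = (P:G)$. We claim that $I$ is $G$-rational.
Granting this, Theorem~\ref{T:rat} provides $Q \in \Rat R$ with
$(Q:G) = I$, and then $(Q:H) = (I:H) = 0$, as required.

Suppose that $q \in \cC_G(R/I) \setminus k$; so $q$ is
transcendental over $k$. Let $L$ be an algebraic closure of
$\cC(R/P)$. In view of \eqref{E:hearts}, there are $k$-embeddings
$\iota_1,\iota_2 \colon \cC(R/P) \to L$ with
$\iota_1(q) \neq \iota_2(q)$. Let $\fP_1$ and $\fP_2$ be the
corresponding $L$-points. The intersection $(\fP_i:H_L) \cap R$ is
an $H$-ideal inside $P$, and hence it is zero. By
Lemma~\ref{L:scalar}(a), $(\fP_i:H_L) = 0$ for $i = 1,2$. So
Lemma~\ref{L:radical} gives $(\fP_1:G_L) \subseteq \fP_2$.

Represent $q$ by a map on a nonzero $G$-ideal $A$ of $R/I$. The
elements $qa \otimes 1 - a \otimes \iota_1(q)$ with $a \in A$ span a
$G_L$-ideal of $(R/I)_L$. This ideal lies in $\fP_1/I_L$, and hence
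in $\fP_2/I_L$. But $\fP_2/I_L$ also contains all
$qa \otimes 1 - a \otimes \iota_2(q)$. Subtracting, we obtain
$A \subseteq P/I$, contrary to $(P:G) = I$. This proves the claim.

\subsubsection{}
Conversely, assume (i) and let $P \in \Spec H$. Let $L$ be an
algebraic closure of $\cC(H/P)$. By Proposition~\ref{P:points},
there is a $\fP \in \Rat H_L$ with $\fP \cap H = P$. Consider
$R = H_L$, with the comultiplication as coaction and with counit
$\varepsilon$.

A nonzero $H_L$-ideal $J$ of $R$ contains an element $x$ with
$\varepsilon(x) = 1$, because $y = \sum \varepsilon(y_1)y_2$ for
$y \in J$ and we may take all $y_1 \in J$. Then
$1 = \sum x_1\mathsf S(x_2) \in J$, where $\mathsf S$ is the
antipode. So $0$ is the only proper $H_L$-ideal, and the rational
ideals $\fP$ and $\Ker\varepsilon$ lie in the same fibre. By (i),
they are conjugate under an automorphism of $R$. Hence $\fP$ has
codimension $1$ and $H/P$ embeds into $L$. Thus every prime factor
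of $H$ is commutative, which is (ii). \qed

\end{document}
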